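\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{open}{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Pol}{\mathrm{Pol}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Coisotropic Subvarieties of Grassmannians\\ and Their Underlying Varieties}
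\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kohn and Mathews proved that a subvariety of a Grassmannian whose conormal vectors have rank at most one is associated to a projective variety. We extend their theorem to every rank, and to varieties whose general conormal spaces are merely spanned by vectors of rank one. We then turn to their question about arbitrary coisotropic varieties. All coisotropic subvarieties of codimension $c$ in $\Gr(\ell,\PP^n)$ are limits of varieties associated to $c$ projective varieties if and only if $c\le2$, or $c>\ell(n-\ell-1)$, or $(\ell,n,c)=(2,5,3)$. We also disprove their conjecture on singular loci of coisotropic varieties.
\end{abstract}

\section{Introduction}

A projective variety $X\subset\PP^n$ can be studied through the linear spaces that are in special position with respect to it. The $\ell$-dimensional subspaces that meet $X$ non-transversely at a smooth point form, after taking the closure, the \emph{associated variety} $\cG_\ell(X)\subset\Gr(\ell,\PP^n)$. The Chow hypersurface and the dual variety of $X$ are instances.

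Associated varieties can be recognized infinitesimally. A cotangent vector of a Grassmannian is a homomorphism, so it has a rank. Gel'fand, Kapranov and Zelevinsky \cite[Ch.~4, Thm.~3.14]{gkz} showed that an irreducible hypersurface is an associated variety exactly when its conormal vectors have rank at most one. The main theorem of Kohn and Mathews \cite[Thm.~1]{km} gives the same equivalence in every codimension. They call such varieties \emph{strongly coisotropic}.

This class is not closed under transverse intersections, and Kohn and Mathews introduced a larger one. An irreducible subvariety of a Grassmannian is \emph{coisotropic} if its conormal space at each smooth point is a limit of spaces spanned by homomorphisms of rank one. They asked whether these varieties, too, can be described by underlying projective varieties \cite[Question~1.1]{km}. We show that they can if no limit is needed at the general point, and we determine exactly when the description extends to all coisotropic varieties by passing to limits.

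Subsections~\ref{ssec:results}--\ref{ssec:related} contain the statements, the remaining questions and a comparison with earlier work. After the preliminaries in Section~\ref{sec:prelim}, we construct underlying varieties in Section~\ref{sec:underlying}. The positive results on limits are proved in Section~\ref{sec:positive} and the negative ones in Section~\ref{sec:negative}.

\subsection{Results}\label{ssec:results}

We work over $\CC$. We put $V=\CC^{n+1}$ and use the same letter for a subspace of $\PP^n$ and for its cone in $V$. The cotangent space of a Grassmannian at $L$ is
\[
\Hom(V/L,L)=L\otimes L^\perp=\{A\in\End(V)\mid \im A\subset L\subset\ker A\}.
\]
Following Pratt \cite{pratt}, the \emph{conormal rank} of an irreducible subvariety $Y$ of a Grassmannian is the largest rank $\rho$ of a conormal vector at a smooth point. If $\rho\le\min(\ell+1,n-\ell)$, we define $\cG_\ell(Y)\subset\Gr(\ell,\PP^n)$ as the closure of the set of all $L$ such that $\im A\subset L\subset\ker A$ for some conormal vector $A$ of $Y$ of rank $\rho$. For $Y\subsetneq\PP^n$, this is the associated variety above.

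\begin{thm}\label{thm:rank}
Let $1\le r\le\min(\ell+1,n-\ell)$. An irreducible subvariety $\Sigma\subset\Gr(\ell,\PP^n)$, of any codimension, has conormal rank at most $r$ if and only if $\Sigma=\cG_\ell(Y)$ for an irreducible subvariety $Y\subset\Gr(r-1,\PP^n)$. The variety $Y$ is unique. It equals $\cG_{r-1}(\Sigma)$ and has the same conormal rank as $\Sigma$.
\hfill\emph{(Proof in Subsection~\ref{ssec:rank})}
\end{thm}

The case $r=1$ is the theorem of Kohn and Mathews.

\begin{example}
Let $n\ge5$ be odd, let $\omega$ be a symplectic form on $V$, and let $Y\subset\Gr(1,\PP^n)$ be the hypersurface of lines on which $\omega$ vanishes. Its conormal vector at $U$ has image $U$, and its kernel is the $\omega$-orthogonal of $U$. So $\cG_2(Y)$ consists of the planes on which $\omega$ vanishes. It has conormal rank two and codimension three. \hfill$\diamondsuit$
\end{example}

We call an irreducible subvariety of a Grassmannian \emph{split} if its conormal space at a general point is spanned by homomorphisms of rank one. For irreducible varieties $X_1,\dots,X_c\subsetneq\PP^n$, not necessarily distinct, let
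\[
\cG_\ell(X_1,\dots,X_c)\subset\Gr(\ell,\PP^n)
\]
be the closure of the set of all $L$ that meet these varieties non-transversely in independent ways. By this we mean that there are points $[x_i]\in L\cap\Reg(X_i)$ and hyperplanes $\ker h_i\supset L$, tangent to $X_i$ at $[x_i]$, such that $x_1\otimes h_1,\dots,x_c\otimes h_c$ are linearly independent.

\begin{thm}\label{thm:split}
An irreducible subvariety $\Sigma\subset\Gr(\ell,\PP^n)$ of codimension $c\ge1$ is split if and only if it is an irreducible component of some $\cG_\ell(X_1,\dots,X_c)$.
\hfill\emph{(Proof in Subsection~\ref{ssec:split})}
\end{thm}

Coisotropy arises from splitness by allowing limits at each point separately. The geometric counterpart is to let the varieties $X_i$ degenerate.

\begin{defn}
An irreducible variety $\Sigma\subset\Gr(\ell,\PP^n)$ is \emph{approximable} if there are a smooth irreducible curve $\Gamma$ and an irreducible closed subvariety $\cS\subset\Gr(\ell,\PP^n)\times\Gamma$ dominating $\Gamma$, such that the general fiber of $\cS\to\Gamma$ is split and $\Sigma$ is an irreducible component of some fiber.
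\end{defn}

Approximable varieties are coisotropic (Lemma~\ref{lem:limits}). In view of Theorem~\ref{thm:split}, the converse would be the natural extension of \cite[Thm.~1]{km} to all coisotropic varieties. Our main result decides it for every Grassmannian and every codimension.

\begin{thm}\label{thm:main}
Let $0\le\ell\le n-1$ and $1\le c\le(\ell+1)(n-\ell)$. All coisotropic subvarieties of $\Gr(\ell,\PP^n)$ of codimension $c$ are approximable if and only if
\[
c\le2,\qquad\text{or}\qquad c>\ell(n-\ell-1),\qquad\text{or}\qquad(\ell,n,c)=(2,5,3).
\]
\hfill\emph{(Proof in Sections~\ref{sec:positive} and~\ref{sec:negative})}
\end{thm}

The second condition says that the dimension is at most $n-1$. In particular, the two notions agree in all codimensions exactly if $\ell\in\{0,n-1\}$ or $n\le4$.

The obstruction is local. Informally, approximable varieties depend on functions of $n-1$ variables, whereas in the excluded range there are coisotropic varieties that depend on an arbitrary function of $n$ variables.

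\begin{example}\label{ex:complex}
Every irreducible hypersurface in $\Gr(1,\PP^4)$ is coisotropic as a subvariety of $\Gr(1,\PP^5)$. Let $z_0,\dots,z_5$ be the coordinates of a standard chart of $\Gr(1,\PP^4)$, and let $g$ be a general polynomial of degree $15$ without constant and linear terms. We will see in Subsection~\ref{ssec:counter} that the hypersurface $z_0=g(z_1,\dots,z_5)$ is not approximable in $\Gr(1,\PP^5)$. \hfill$\diamondsuit$
\end{example}

Varieties of the same kind refute the conjecture stated with \cite[Question~2]{km}.

\begin{prop}\label{prop:sing}
There is a coisotropic subvariety of codimension three in $\Gr(1,\PP^6)$ whose singular locus has an irreducible component that is not coisotropic.
\hfill\emph{(Proof in Subsection~\ref{ssec:sing})}
\end{prop}

\subsection{Open problems}

We construct non-approximable coisotropic varieties wherever they exist, but we do not classify them.

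\begin{open}
Is every coisotropic subvariety of $\Gr(1,\PP^n)$ obtained, by intersections and limits, from approximable varieties and subvarieties of smaller Grassmannians?
\end{open}

\begin{open}
Does the conjecture on singular loci hold for coisotropic varieties of codimension at most two?
\end{open}

\subsection{Related work}\label{ssec:related}

Coisotropic hypersurfaces are treated in \cite{gkz,kohn}. Apart from \cite{km}, the closest work to Theorem~\ref{thm:rank} is that of Pratt \cite{pratt}, which builds on the Chow--Lam forms of \cite{ps}. She proves that a \emph{hypersurface} of conormal rank $r\le\ell$ is the Chow--Lam discriminant of a subvariety of $\Gr(r-1,\PP^n)$, under a hypothesis on the dimension of that subvariety \cite[Thm.~1.6]{pratt}. The extreme case $\ell=n-r$ of Theorem~\ref{thm:rank} is essentially Chaput's biduality theorem for Grassmannians \cite{chaput}. Our short proof shares its main idea, the transfer of conormal varieties between Grassmannians, with these two papers.

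For congruences of lines, Theorem~\ref{thm:split} reflects the classical theory of focal loci; see \cite{mezzetti} for its history. We know of no earlier result like Theorem~\ref{thm:main}. Its proof uses the method of characteristics and a count of jets in the spirit of Cartan \cite{eds}. The linear algebra in codimension three is that of tensors of border rank three, which were classified by Buczy\'nski and Landsberg \cite{bl}. The limits in Lemmas~\ref{lem:line} and~\ref{lem:types} appear in their classification, and equation~\eqref{eq:strassen} is due to Strassen \cite{strassen}. We include proofs of what we need.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k=\ell+1$ and $b=n-\ell$. Thus $G:=\Gr(\ell,\PP^n)=\Gr(k,V)$ has dimension $kb$, and $n=k+b-1$. For a subvariety $\Sigma\subset G$, we write $c$ for its codimension, $d$ for its dimension, and $N_L$ for its conormal space at $L\in\Reg(\Sigma)$.

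\subsection{Conormal varieties}

Given a regular one-form on a smooth variety, we call a locally closed subvariety \emph{null} if the form restricts to zero on its regular locus. By generic smoothness, this can be tested after pulling back along a dominant morphism of irreducible varieties. Subvarieties of a null variety are null, since the form vanishes on a resolution of singularities and each irreducible subvariety is dominated by one in the resolution.

The cotangent bundle of a smooth variety $M$ carries the tautological one-form. For an irreducible subvariety $Y\subset M$, let $\Con(Y)\subset T^*M$ be the closure of the conormal bundle of $\Reg(Y)$. It is irreducible and null, of dimension $\dim M$. The following converse is standard.

\begin{lem}\label{lem:null}
Let $W\subset T^*M$ be irreducible and null, and let $Y$ be the closure of its image in $M$. Then $W\subset\Con(Y)$.
\end{lem}

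\begin{proof}
At a general point $(y,A)\in W$, the tangent space of $W$ surjects onto $T_yY$. So the vanishing of the tautological form means that $A$ annihilates $T_yY$.
\end{proof}

\subsection{Square-zero endomorphisms}

Let $O_\rho\subset\End(V)$ be the conjugacy class of all $A$ of rank $\rho$ with $A^2=0$. Its tangent vectors at $A$ are the commutators $[\xi,A]$ with $\xi\in\End(V)$. It carries the one-form
\[
\theta_A([\xi,A])=\tr(A\xi).
\]
This is well defined, since $[\xi,A]=0$ implies $(A\xi)^2=0$.

For $\rho\le j\le n+1-\rho$, let $I_{j,\rho}\subset T^*\Gr(j,V)$ be the set of covectors of rank $\rho$. The map
\[
\mu:I_{j,\rho}\longrightarrow O_\rho,\qquad(L,A)\longmapsto A,
\]
is a bundle with fibers $\Gr(j-\rho,\ker A/\im A)$. The group $\mathrm{GL}(V)$ acts transitively on $I_{j,\rho}$, and the tautological form takes the value $\tr(A\xi)$ on the tangent vector induced by $\xi$. Hence
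\begin{equation}\label{eq:pullback}
\text{the tautological form restricts to $\mu^*\theta$ on $I_{j,\rho}$.}
\end{equation}
In particular, $O_1$ can be identified, together with its one-form, with the complement of the zero section in $T^*\Gr(1,V)$, and also in $T^*\Gr(n,V)$.

\begin{lem}\label{lem:automatic}
Let $\Lambda\subset O_1$ be null and let $\Sigma\subset G$ be irreducible. Then $\Lambda\cap(L\otimes L^\perp)\subset N_L$ for general $L\in\Sigma$.
\end{lem}

\begin{proof}
The part of $\mu^{-1}(\Lambda)$ over $\Sigma$ is null by~\eqref{eq:pullback}. Its components that dominate $\Sigma$ lie in $\Con(\Sigma)$ by Lemma~\ref{lem:null}. The others do not meet the fiber over a general $L$.
\end{proof}

\subsection{Grassmann secant varieties}

A decomposition $V=L_0\oplus L_1$ with $L_0\in G$ gives a chart $\MM=\Hom(L_0,L_1)$ of $G$ centered at $L_0$. On it, every cotangent space $L\otimes L^\perp$ is identified with $\MM^*=\CC^k\otimes\CC^b$, compatibly with the two tensor factors. Let $\cC\subset\MM^*$ be the set of tensors of rank one. It is smooth of dimension $n$, and its projectivization is the Segre variety $\Seg$.

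A subspace of $\MM^*$ is \emph{split} if it is spanned by elements of $\cC$. The split subspaces of dimension $c$ form an irreducible constructible set $\Sec^0_c\subset\Gr(c,\MM^*)$ of dimension at most $c(n-1)$. We denote its closure by $\Sec_c$. So $\Sigma$ is coisotropic if its conormal spaces lie in $\Sec_c$. Both coisotropy and splitness of $\Sigma$ can be checked on any nonempty Euclidean open subset of $\Reg(\Sigma)$. The isomorphism $\Gr(k,V)\cong\Gr(b,V^*)$ swaps the tensor factors, so it preserves both notions, as well as approximability.

\begin{lem}\label{lem:line}
\begin{enumerate}
\item If $N\in\Sec_c$ and $A\in\cC\setminus N$, then $N+\langle A\rangle\in\Sec_{c+1}$.
\item Let $U\subset L$ be two-dimensional and $0\ne h\in L^\perp$. Then $\Sec_3$ contains every three-dimensional space $N$ with
\begin{equation}\label{eq:sandwich}
U\otimes h\ \subset\ N\ \subset\ U\otimes L^\perp+L\otimes h.
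\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For the first part, add $A$ to split spaces converging to $N$. In the second part, $N$ is spanned by $U\otimes h$ and a tensor $A=x_0\otimes h+x_1\otimes h_1+x_2\otimes h_2$, where $x_1,x_2$ is a basis of $U$. Consider
\[
x_1\otimes(h+\varepsilon h_1),\qquad x_2\otimes(h+\varepsilon h_2),\qquad(\varepsilon x_0-x_1-x_2)\otimes h.
\]
These three tensors add up to $\varepsilon A$, so their span tends to $N$ as $\varepsilon\to0$.
\end{proof}

\subsection{Limits}

A \emph{local deformation} of an irreducible variety $\Sigma\subset G$ is a holomorphic map $\Delta^d\times\Delta\to G$, $(y,\tau)\mapsto\varphi_\tau(y)$, on a small polydisc, such that every $\varphi_\tau$ is an embedding and $\varphi_0$ maps into $\Reg(\Sigma)$. We write $\Sigma_\tau$ for the Zariski closure of the image of $\varphi_\tau$. A holomorphic map is \emph{algebraic} if its coordinates are algebraic functions. This property is preserved by composition, differentiation, the implicit function theorem and analytic continuation.

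\begin{lem}\label{lem:limits}
\begin{enumerate}
\item If $\Sigma$ is approximable, then it has a local deformation such that $\Sigma_\tau$ is split of dimension $d$ for all $\tau\neq0$. In particular, $\Sigma$ is coisotropic.
\item If $\Sigma$ has an algebraic local deformation such that $\Sigma_\tau$ is approximable (for instance, split) for all $\tau\ne0$, then $\Sigma$ is approximable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the normalization of $\cS$, choose a prime divisor that lies in the special fiber and maps onto $\Sigma$. At a general point of this divisor, the normalization is smooth and the divisor maps locally isomorphically to $\Reg(\Sigma)$. A local parameter of $\Gamma$ pulls back to $\tau^m$ for a suitable holomorphic equation $\tau$ of the divisor. Complete $\tau$ to coordinates $(y,\tau)$ and project to $G$. The conormal spaces along $\varphi_\tau$ lie in $\Sec_c$ for $\tau\neq0$, hence also for $\tau=0$.

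(2) We use the projective Chow variety of $d$-cycles of degree $e$ in $G$ \cite[Ch.~I]{kollar}. By Chevalley's theorem, the split varieties form a constructible subset of it. Let $C_e$ be its closure. Every point of $C_e$ lies on an irreducible curve whose general point is split, or is itself split. Therefore an irreducible $d$-dimensional variety is approximable if and only if it lies in the support of a cycle in some $C_e$.

The Zariski closure of $\{(\varphi_\tau(y),\tau)\}$ in $G\times\CC$ is irreducible of dimension $d+1$. The Stein factorization of its normalization over $\CC$ gives a smooth irreducible curve $\Gamma$ and a family of cycles $(\gamma_t)_{t\in\Gamma}$ in $G$ whose general member is irreducible. The variety $\Sigma$ is a component of one member, and uncountably many members are approximable. For each $e$, the set of all $t$ such that the support of $\gamma_t$ lies in the support of a cycle in $C_e$ is Zariski closed, because $C_e$ is projective. One of these sets is infinite, so it is all of $\Gamma$.
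\end{proof}

We will use the following deformation three times. Take a smooth algebraic germ through the origin of an algebraic coordinate system, and a dense Zariski open set $\Omega$ of possible tangent spaces. For a general linear map $\gamma$ and all small $\tau\ne0$, the image of the germ under $\mathrm{id}+\tau\gamma$ has its tangent space at the origin in $\Omega$. We call this \emph{tilting} the germ.

\section{Underlying Varieties}\label{sec:underlying}

\subsection{Bounded Conormal Rank}\label{ssec:rank}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $\mathcal L_\rho$ be the set of closed irreducible null subvarieties of $O_\rho$ of dimension $\rho(n+1-\rho)$. For $\Sigma\subset\Gr(j,V)$ irreducible of conormal rank $\rho$, let $\Lambda(\Sigma)$ be the closure in $O_\rho$ of its conormal vectors of rank $\rho$. We claim that, for $\rho\le j\le n+1-\rho$, the map $\Sigma\mapsto\Lambda(\Sigma)$ is a bijection onto $\mathcal L_\rho$, and that its inverse sends $\Lambda$ to the closure of the image of $\mu^{-1}(\Lambda)$ in $\Gr(j,V)$.

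The fibers of $\mu$ are irreducible of dimension $(j-\rho)(n+1-j-\rho)$, and
\begin{equation}\label{eq:count}
\rho(n+1-\rho)+(j-\rho)(n+1-j-\rho)=\dim\Gr(j,V).
\end{equation}
Given $\Sigma$, the set $W=\Con(\Sigma)\cap I_{j,\rho}$ is closed in $I_{j,\rho}$ and dense open in $\Con(\Sigma)$. It dominates $\Lambda(\Sigma)$, so $\Lambda(\Sigma)$ is null by~\eqref{eq:pullback}. Then $\mu^{-1}(\Lambda(\Sigma))$ is irreducible and null. By Lemma~\ref{lem:null}, its dimension is at most $\dim\Gr(j,V)=\dim W$. It contains $W$, so it equals $W$. Thus $\Lambda(\Sigma)\in\mathcal L_\rho$ by~\eqref{eq:count}, and $\Sigma$ is recovered as claimed.

Conversely, let $\Lambda\in\mathcal L_\rho$. Then $\mu^{-1}(\Lambda)$ is irreducible and null, of dimension $\dim\Gr(j,V)$. By Lemma~\ref{lem:null}, it is dense in $\Con(\Sigma)$, where $\Sigma$ is the closure of its image. So $\Sigma$ has conormal rank $\rho$ and $\Lambda(\Sigma)=\Lambda$. This proves the claim.

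The set $\mathcal L_\rho$ does not depend on $j$. For each $0\le\rho\le r$, we compose the bijection for $j=r$ with the inverse of the bijection for $j=k$. The result is $\cG_\ell$, and its inverse is $\cG_{r-1}$.
\end{proof}

\subsection{Split Varieties}\label{ssec:split}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $\Sigma'$ be any component of $\cG_\ell(X_1,\dots,X_c)$. For general $L\in\Sigma'$, there are linearly independent tensors $x_i\otimes h_i\in\Lambda(X_i)\cap(L\otimes L^\perp)$. They are conormal to $\Sigma'$ by Lemma~\ref{lem:automatic}. Hence $\Sigma'$ has codimension at least $c$, and it is split if equality holds.

Now let $\Sigma$ be split. Consider the variety of tuples $(L,A_1,\dots,A_c)$ such that $L\in\Reg(\Sigma)$ and the $A_i=x_i\otimes h_i$ form a basis of $N_L$. It has a component $W$ that dominates $\Sigma$. Let $X_i\subset\PP^n$ be the closure of the image of $W$ under $[x_i]$. The pairs $(L,A_i)$ lie in $\Con(\Sigma)$, so by~\eqref{eq:pullback} the $A_i$ sweep out a null subvariety of $O_1\subset T^*\PP^n$. By Lemma~\ref{lem:null}, it lies in $\Con(X_i)$. So $X_i\ne\PP^n$, and at a general point of $W$ the hyperplane $\ker h_i$ is tangent to $X_i$ at the smooth point $[x_i]$. Thus $\Sigma\subset\cG_\ell(X_1,\dots,X_c)$. By the bound on the codimension, $\Sigma$ is a component.
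\end{proof}

\section{Approximable Varieties}\label{sec:positive}

Here we prove that each condition in Theorem~\ref{thm:main} is sufficient. The idea is to cut $\Sigma$ down to dimension $n-1$, perturb this slice, and rebuild a split variety around it. The last step relies on the following lemma. For $A\in\cC$, put
\[
K_A:=(T_A\cC)^\perp\subset\MM.
\]
This space has dimension $kb-n$, and $A$ vanishes on it.

\begin{lem}\label{lem:envelope}
Let $S\subset\MM$ be a smooth algebraic germ of dimension $n-1$ at $p_0$, whose conormal space at $p_0$ meets $\cC$ transversely at $A_0$. Then $A_0$ extends, uniquely up to scaling, to a field $A(p)\in\cC$ of conormal vectors of $S$. The affine spaces $p+K_{A(p)}$, for $p\in S$, sweep out a smooth hypersurface germ $D(S,A_0)\supset S$, whose conormal vector along $p+K_{A(p)}$ is $A(p)$. This germ is algebraic, and it varies algebraically if $S$ does.
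\end{lem}

\begin{proof}
The field $A(p)$ is given by the implicit function theorem. Transversality means that $T_{p_0}S\cap K_{A_0}=0$. So the map $(p,\kappa)\mapsto q=p+\kappa$, with $\kappa\in K_{A(p)}$, is an immersion near $(p_0,0)$, with image of dimension $kb-1$. Differentiating $\langle A(p),q-p\rangle=0$ gives
\[
\langle A,dq\rangle=\langle A,dp\rangle-\langle dA,q-p\rangle=0,
\]
since $A$ is conormal to $S$ and $dA$ takes values in $T_A\cC$. All steps are algebraic, also in the presence of parameters.
\end{proof}

\subsection{Regular Conormal Spaces}

Let $N\in\Sec_c$. A decomposition $\MM=E\oplus E'\oplus F$ is \emph{adapted} to $N$ if $E\oplus E'=N^\perp$ and $\dim E=n-1$. The subspaces near $N$ are the annihilators of the graphs of the maps
\[
(P,Q)\in\Hom(E,F)\times\Hom(E',F),
\]
and we use $(P,Q)$ as coordinates. These subspaces meet $F^\perp$ only in zero. Let $E_P\subset\MM$ be the graph of $P$. We note that
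\begin{equation}\label{eq:bertini}
\text{for general $P$, the space $E_P^\perp$ meets $\cC\setminus F^\perp$ transversely.}
\end{equation}
Indeed, the map $(\cC\setminus F^\perp)\times\Hom(E,F)\to E^*$, $(A,P)\mapsto A|_E+A\circ P$, is a submersion, and we apply generic smoothness to the projection of its zero set to $\Hom(E,F)$.

\begin{defn}
A space $N\in\Sec_c$ is \emph{regular} if, for some adapted decomposition, $\Sec_c$ is near $N$ the graph $Q=\Phi(P)$ of a holomorphic map $\Phi$ on a neighborhood of $0\in\Hom(E,F)$.
\end{defn}

\begin{prop}\label{prop:regular}
A coisotropic variety with a regular conormal space at some smooth point is approximable.
\end{prop}

\begin{proof}
We center the chart at that point. Locally, the variety is the graph of a map $u(y,z)$ from $E\oplus E'$ to $F$ with $u(0)=0$ and $du(0)=0$. By coisotropy,
\begin{equation}\label{eq:pde}
\partial_zu=\Phi(\partial_yu).
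\end{equation}
Let $N_P$ be the space with coordinates $(P,\Phi(P))$. For $P$ outside a proper analytic subset, $N_P$ is split and~\eqref{eq:bertini} holds. Choose $P_1$ such that $\tau P_1$ avoids this subset for all small $\tau\ne0$, and put
\[
f_\tau(y):=u(y,0)+\tau P_1y,\qquad S_\tau:=\{(y,0,f_\tau(y))\}.
\]

Fix a small $\tau\neq0$ and a basis $A_1,\dots,A_c\in\cC$ of $N_{\tau P_1}$. The tangent space of $S_\tau$ at $0$ is $E_{\tau P_1}$, so Lemma~\ref{lem:envelope} provides hypersurface germs $D(S_\tau,A_i)$. They intersect transversely in a germ that contains $S_\tau$ and has split conormal spaces. Its conormal space at $0$ is $N_{\tau P_1}$. So it is the graph of a germ $u_\tau$ that solves~\eqref{eq:pde} and satisfies $u_\tau(y,0)=f_\tau(y)$. Near any $\tau_1\ne0$, this construction is algebraic in $(y,z,\tau)$. We put $u_0:=u$.

It remains to show that the germs $u_\tau$ fit together holomorphically at $\tau=0$. By the Cauchy--Kovalevskaya theorem, the problem
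\[
\partial_sv=\Phi(\partial_yv)\,z,\qquad v|_{s=0}=f_\tau(y)
\]
has a unique holomorphic solution $v(y,s,z,\tau)$ near the origin, where $s\in\CC$. Uniqueness gives $v(y,\lambda s,z,\tau)=v(y,s,\lambda z,\tau)$. Hence $v(y,s,z,\tau)=\tilde u(y,sz,\tau)$ for a map $\tilde u$ that is holomorphic on a polydisc around the origin. For each fixed small $\tau$, the germ $u_\tau(y,sz)$ solves the same problem. So $u_\tau$ is the germ of $\tilde u(\cdot,\cdot,\tau)$. In particular, $\tilde u$ is algebraic on a nonempty open set, hence everywhere. Its graphs form a local deformation to which Lemma~\ref{lem:limits}(2) applies.
\end{proof}

\begin{lem}\label{lem:lci}
Let $N\in\Sec_c$. Suppose that the scheme $Z=\PP(N)\cap\Seg$ is a finite local complete intersection of length $c$ that spans $\PP(N)$. Then $N$ is regular.
\end{lem}

\begin{proof}
The linear forms in $N^\perp$ generate the ideal of $Z$ in the smooth $(n-1)$-fold $\Seg$. By Nakayama's lemma, a general $(n-1)$-dimensional subspace $E\subset N^\perp$ generates it near $Z$. Complete $E$ to an adapted decomposition.

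For small $P$, let $Z_P$ be the part of $\PP(E_P^\perp)\cap\Seg$ near $Z$. These complete intersections form a finite flat family of length $c$. The restriction map $\MM\to H^0(\mathcal O_{Z_P}(1))$ is surjective for $P=0$, hence for small $P$. So $Z_P$ spans a $c$-dimensional space $N_P\subset E_P^\perp$ that depends holomorphically on $P$. Its coordinates are of the form $(P,\Phi(P))$. For general $P$, the scheme $Z_P$ is reduced by~\eqref{eq:bertini}. Thus all $N_P$ lie in $\Sec_c$.

Conversely, let $N'$ be split and close to $N$, with first coordinate $P$. As $\Seg$ is compact, all points of $\PP(N')\cap\Seg$ are close to $Z$. So they lie in $Z_P$, and $N'=N_P$. Since $\Sec_c^0$ is dense in $\Sec_c$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $c\le2$ and for $c>\ell(n-\ell-1)$]
For $c=1$, coisotropic varieties are split. Let $N\in\Sec_2$ be non-split. The line $\PP(N)$ is a limit of secant lines, so it contains a subscheme of $\Seg$ of length two. It does not lie in $\Seg$, which is cut out by quadrics, so this subscheme is the whole intersection. Lemma~\ref{lem:lci} and Proposition~\ref{prop:regular} now settle the case $c=2$.

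The codimension of $\Seg$ is $\ell(n-\ell-1)$. If $c$ exceeds it, then a general $c$-dimensional subspace of $\MM^*$ is split \cite[Subsection~2.5]{km}. So tilting $\Sigma$ in a chart produces split varieties, and Lemma~\ref{lem:limits}(2) applies.
\end{proof}

\subsection{Planes in $\PP^5$}

In this subsection, $k=b=c=3$. We view $\MM^*$ as the space of $3\times3$ matrices, with matrix units $e_{ij}=x_i\otimes h_j$ for $0\le i,j\le2$. The variety $\Sec_3$ has dimension $12$. If $N\in\Sec_3$ and $A_0,A_1,A_2\in N$ with $A_0$ invertible, then
\begin{equation}\label{eq:strassen}
A_1A_0^{-1}A_2=A_2A_0^{-1}A_1.
\end{equation}
Indeed, a split space containing an invertible matrix is the space of diagonal matrices in suitable bases, and the identity passes to limits.

\begin{lem}\label{lem:invertible}
If $N\in\Sec_3$ satisfies~\eqref{eq:sandwich} and contains an invertible matrix, then $N$ is regular.
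\end{lem}

\begin{proof}
In suitable bases, $N=\langle\mathrm{id},e_{10},e_{20}\rangle$. Put $W=\langle e_{01},e_{02}\rangle$ and $E=(N+W)^\perp$, and complete $E$ to an adapted decomposition. A tangent vector of $\Sec_3$ at $N$ on which $dP$ vanishes moves the given basis in directions $\delta_0,\delta_1,\delta_2\in W$. Linearizing~\eqref{eq:strassen} gives
\[
e_{10}\delta_2+\delta_1e_{20}-e_{10}\delta_0e_{20}=e_{20}\delta_1+\delta_2e_{10}-e_{20}\delta_0e_{10}.
\]
Columns $1$ and $2$ show that $\delta_1=\delta_2=0$, and then column $0$ shows that $\delta_0=0$. So $P$ embeds the germ of $\Sec_3$ at $N$ into $\Hom(E,F)$. Both have dimension $12$, so $P$ is a local isomorphism.
\end{proof}

\begin{lem}\label{lem:types}
Let $N\in\Sec_3$ be neither split nor regular. Then, up to swapping the tensor factors, one of the following holds:
\begin{enumerate}
\item[(a)] $N$ satisfies~\eqref{eq:sandwich} for some $U$ and $h$;
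\item[(b)] $N=\langle e_{00},\,e_{10}+e_{01},\,e_{20}+e_{02}\rangle$ in suitable bases.
\end{enumerate}
\end{lem}

\begin{proof}
First suppose that $\PP(N)$ contains a line of $\Seg$, say $N=U\otimes h+\langle A\rangle$, and that~\eqref{eq:sandwich} fails. Modulo $U\otimes h$, we can then write $A=x_0\otimes h_0+x_1\otimes h_1$, where $x_0\notin U$, $x_1\in U$, and $h_0,h_1,h_2:=h$ is a basis. As $N$ is not split, $x_1\neq0$. Completing $x_1$ to a basis $x_1,x_2$ of $U$, we get $N=\langle\mathrm{id},e_{12},e_{22}\rangle$. This contradicts~\eqref{eq:strassen}.

Now suppose that $\PP(N)$ contains no line of $\Seg$. The intersection $\PP(N)\cap\Seg$ is cut out by conics, and a smooth conic would span $\PP(N)$. So the intersection is finite. It contains a scheme $Z$ of length three, namely a flat limit of triples of points. The scheme $Z$ is not collinear, since otherwise its line would lie in $\Seg$. Hence the conics through $Z$ form a three-dimensional space, and they cut out $Z$.

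We claim that the $2\times2$ minors span this space. Otherwise, $\adj A=q_1(A)B_1+q_2(A)B_2$ for all $A\in N$, with coprime quadrics $q_i$ and linearly independent constant matrices $B_i$. The matrices $A\adj A$ and $(\adj A)A$ are scalar, and $q_1,q_2$ have no linear syzygy. So $AB_i$ and $B_iA$ are scalar matrices. For $A$ of rank at least two, this makes both $B_i$ multiples of $\adj A$, a contradiction.

Thus $Z=\PP(N)\cap\Seg$. By Lemma~\ref{lem:lci}, $Z$ is not a local complete intersection, so $Z\cong\operatorname{Spec}\CC[s,t]/(s,t)^2$. Then $N$ is spanned by a tensor $x_0\otimes h_0$ and two tangent vectors $x_i\otimes h_0+x_0\otimes h_i$ of $\cC$. As $\PP(N)$ contains no line of $\Seg$, both $(x_i)$ and $(h_i)$ are bases.
\end{proof}

By Proposition~\ref{prop:regular} and Lemma~\ref{lem:types}, the next two lemmas finish the proof of Theorem~\ref{thm:main} for $(\ell,n,c)=(2,5,3)$.

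\begin{lem}
If the general conormal space of $\Sigma\subset\Gr(2,\PP^5)$ is non-split and of type \textup{(a)}, then $\Sigma$ is approximable.
\end{lem}

\begin{proof}
A non-split plane contains at most one line of $\Seg$. So $U$ and $H=\ker h$ are rational functions of $L\in\Sigma$. Let $Y\subset\Gr(5,V)$ be the closure of the set of these hyperplanes, and put $e=\dim Y$. The conormal space of $Y$ at a smooth point $H$ is $C_H\otimes h$ for a subspace $C_H\subset H$ of dimension $5-e$.

By~\eqref{eq:pullback}, the nonzero tensors in the spaces $U\otimes h$ sweep out a null subvariety of $O_1$. So $U\subset C_H$ for general $L$, by Lemma~\ref{lem:null}. Lemma~\ref{lem:automatic} gives $(L\cap C_H)\otimes h\subset N_L$. Since $N_L$ is not split, we get $L\cap C_H=U$. In particular, $e\ge1$. Consider the smooth irreducible varieties
\begin{align*}
B&=\{(H,U)\mid H\in\Reg(Y),\ U\in\Gr(2,C_H)\},\\
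M&=\{(H,U,L)\in B\times G\mid U\subset L\subset H\}.
\end{align*}
They have dimensions $6-e$ and $8-e$. The sixfold $\Sigma$ lifts birationally to a subvariety $\tilde\Sigma\subset M$, so $e\le2$.

\emph{Case $e=2$.} A general $L\in\Sigma$ lies in the four-dimensional space $W=L+C_H$, and $C_H\subset W\subset H$. These spaces $W$ sweep out an irreducible variety $Y'\subset\Gr(4,V)$ of dimension at most three. Comparing dimensions, we see that $\dim Y'=3$ and that $\Sigma$ is the union of the $\Gr(3,W)$ for $W\in Y'$.

Let $Y''\subset\Gr(4,V)$ be any smooth threefold germ. The projection from $\{(W,L)\mid W\in Y'',\ L\subset W\}$ to $G$ is immersive at $(W,L)$ exactly if the restriction map $T_WY''\to\Hom(L,V/W)$ is injective. In that case, the conormal space of the image is the annihilator of $T_WY''$ in $L\otimes W^\perp\cong\CC^3\otimes\CC^2$. A general three-dimensional subspace of $\CC^3\otimes\CC^2$ is split, since $\PP^2\times\PP^1$ has codimension two in $\PP^5$. So tilting $Y'$ at a general point gives an algebraic local deformation of $\Sigma$ whose other members are split. We conclude by Lemma~\ref{lem:limits}(2).

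\emph{Case $e=1$.} The projection $M\to G$ is an immersion at all points with $L\cap C_H=U$. Indeed, for a vector in the kernel of its differential, the component in $T_HY\subset\Hom(H,V/H)$ vanishes on $L+C_H=H$. The motion of $U$ then lies in $\Hom(U,(L\cap C_H)/U)=0$. So we may view $M$ locally as a submanifold of $G$ of codimension two. Its conormal space is $U\otimes h$, by Lemma~\ref{lem:automatic} applied to $\Lambda(Y)$ and by continuity.

The fibers of $\pi:M\to B$ have tangent spaces $\Hom(L/U,H/L)$, with annihilator $U\otimes L^\perp+L\otimes h$. By~\eqref{eq:sandwich}, they are tangent to $\tilde\Sigma$ at its general points. Hence $\tilde\Sigma=\pi^{-1}(D)$ for a hypersurface $D\subset B$. Moreover, $\pi$ identifies the cotangent space of $B$ with
\[
(U\otimes L^\perp+L\otimes h)/(U\otimes h).
\]
Tilt $D$ at a general point to germs $D_\tau$. The conormal spaces of $\pi^{-1}(D_\tau)$ satisfy~\eqref{eq:sandwich}, so they lie in $\Sec_3$. A general element of $U\otimes L^\perp+L\otimes h$ is invertible, so for $\tau\ne0$ the conormal space at the base point is regular by Lemma~\ref{lem:invertible}. We conclude by Proposition~\ref{prop:regular} and Lemma~\ref{lem:limits}(2).
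\end{proof}

\begin{lem}
If the general conormal space of $\Sigma\subset\Gr(2,\PP^5)$ is of type \textup{(b)}, then $\Sigma$ is approximable.
\end{lem}

\begin{proof}
Near a general point of $\Sigma\cap\MM$, choose bases $x_i(p)$ and $h_j(p)$ as in (b), algebraically in $p$. Put $A=x_0\otimes h_0$. We first show that $\Sigma$ is ruled by the spaces $p+K_{A(p)}$.

The one-forms $w_{ij}=\langle x_i\otimes h_j,dp\rangle$ on $\Sigma$ satisfy $w_{00}=0$ and $w_{i0}+w_{0i}=0$, and no further linear relations. Write $dx_i=\sum_m\alpha_{im}x_m$ and $dh_j=\sum_m\beta_{jm}h_m$. Then
\[
dw_{ij}=\sum_m\alpha_{im}\wedge w_{mj}+\sum_m\beta_{jm}\wedge w_{im}.
\]
From $dw_{00}=0$ we get $\sum_{m=1}^2(\alpha_{0m}-\beta_{0m})\wedge w_{m0}=0$. By Cartan's lemma, $\alpha_{0m}\equiv\beta_{0m}$ for $m=1,2$, where congruences are modulo $w_{10},w_{20}$. Put $\sigma_{ij}=w_{ij}+w_{ji}$. Differentiating the two other relations gives
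\[
\alpha_{01}\wedge\sigma_{11}+\alpha_{02}\wedge\sigma_{12}\equiv0,\qquad
\alpha_{01}\wedge\sigma_{12}+\alpha_{02}\wedge\sigma_{22}\equiv0.
\]
The forms $\sigma_{11},\sigma_{12},\sigma_{22}$ are independent modulo $w_{10},w_{20}$. By Cartan's lemma again, $\alpha_{01}$ and $\alpha_{02}$ are congruent to multiples of $\sigma_{12}$. Substituting back gives $\alpha_{01}\equiv\alpha_{02}\equiv0$.

The common kernel of $w_{10}$ and $w_{20}$ in $T_p\Sigma$ is $K_{A(p)}$. We have shown that $[A]$ is constant along every curve tangent to this distribution. Such a curve through $p$ therefore stays in $p+K_{A(p)}$. Composing the flows of four vector fields that span the distribution, we see that $\Sigma$ contains a neighborhood of $p$ in this affine space.

Let $S_0\subset\Sigma$ be an algebraic surface germ transverse to the ruling. Along $S_0$, choose algebraic vector fields $\eta_1,\eta_2$ that span a complement of $T_p\Sigma$ in $A(p)^\perp$. Let
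\[
S=\{p+s_1\eta_1(p)+s_2\eta_2(p)\mid p\in S_0,\ s_1,s_2\text{ small}\}.
\]
Along $S_0$ we have $T_pS\oplus K_{A(p)}=A(p)^\perp$. So Lemma~\ref{lem:envelope} extends $A|_{S_0}$ to $S$ and gives a hypersurface germ $D=\{g=0\}$. We extend $s_1,s_2$ to functions on $D$ that are constant along its ruling. Then $\Sigma=\{s_1=s_2=0\}\subset D$.

Fix $\eta\in\MM$ with $\langle A,\eta\rangle\ne0$. For $j=1,2$, apply Lemma~\ref{lem:envelope} to the germs $\{p+\tau s_j(p)\eta\mid p\in S\}$. This gives hypersurfaces $\{g_{j,\tau}=0\}$ with $g_{j,0}=g$. A point $q(\tau)$ moving with the ruling through $p+\tau s_j(p)\eta$ satisfies
\[
\langle A_\tau(p),\,q(\tau)-p-\tau s_j(p)\eta\rangle=0.
\]
The derivative of $A_\tau(p)$ at $\tau=0$ annihilates $q(0)-p\in K_{A(p)}$. Hence $\langle A,q'(0)\rangle=s_j\langle A,\eta\rangle$. So the restriction of $\partial_\tau g_{j,\tau}|_{\tau=0}$ to $D$ is $s_j$ times a unit. Consequently, the equations
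\[
g=0,\qquad\frac{g_{1,\tau}-g}{\tau}=0,\qquad\frac{g_{2,\tau}-g}{\tau}=0
\]
have independent differentials and define an algebraic local deformation of $\Sigma$. For $\tau\neq0$, its conormal spaces are spanned by $dg$, $dg_{1,\tau}$ and $dg_{2,\tau}$, which have rank one. We conclude by Lemma~\ref{lem:limits}(2).
\end{proof}

\section{Non-Approximable Varieties}\label{sec:negative}

\subsection{Counting Jets}

Let $n\ge2$, and fix a decomposition $\MM=T\oplus F$ with $\dim F=c$. Let $\Pol_s$ be the space of polynomial maps $T\to F$ of degree at most $s$ that vanish at $0$. Let $p\in\MM$ be a smooth point of a variety $\Sigma$ with $T_p\Sigma\oplus F=\MM$. The translate $\Sigma-p$ is locally the graph of a map $T\to F$. We call its Taylor polynomial in $\Pol_s$ the \emph{$s$-jet} of $\Sigma$ at $p$. It is a regular function of $p$.

\begin{prop}\label{prop:jets}
For each $s\ge1$, all $s$-jets of all approximable varieties of codimension $c$ lie in one closed subvariety $J_s\subset\Pol_s$ with
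\[
\dim J_s<c\binom{s+n-1}{n-1}.
\]
\end{prop}

\begin{proof}
We identify $P\in\Hom(T,F)$ with the annihilator of its graph. By generic smoothness and Noetherian induction, $\Sec_c^0\cap\Hom(T,F)$ is a finite union of smooth locally closed subvarieties $R$, on each of which a basis $A_1(P),\dots,A_c(P)\in\cC$ can locally be chosen holomorphically.

Fix $P\in R$ and such a local basis. Let $E_i\subset T^*$ be the space of all forms $y\mapsto\langle A',y+Py\rangle$ with $A'\in T_{A_i}\cC$. Since $\dim\cC=n$ and $A_i$ gives the zero form, $\dim E_i\le n-1$. Differentiating $\langle A_i(P),y+Py\rangle=0$ along $R$ shows that
\begin{equation}\label{eq:symbol}
A_i\circ\dot P\in E_i\qquad\text{for all }\dot P\in T_PR.
\end{equation}

Let $R^{(s)}$ be the variety of all $u\in\Pol_s$ such that $du(0)\in R$ and $f(du(y))=O(|y|^s)$ for all polynomials $f$ vanishing on $R$. We have $R^{(1)}=R$, which has dimension at most $c(n-1)$. For $s\ge2$, truncation maps $R^{(s)}$ to $R^{(s-1)}$. Let $u$ and $u+w$ lie in the same fiber, and put $P=du(0)$. Then $w$ is homogeneous of degree $s$, and
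\[
f(du+dw)-f(du)=df_P(dw)+O(|y|^s).
\]
So $dw(y)\in T_PR$ for all $y$. By~\eqref{eq:symbol}, the differential of the polynomial $A_i\circ w$ takes values in $E_i$. Hence $A_i\circ w\in\mathrm{Sym}^sE_i$. The $A_i$ restrict to a basis of $F^*$, so the fiber has dimension at most $c\binom{s+n-2}{n-2}$. Therefore
\[
\dim R^{(s)}\le c\sum_{j=1}^s\binom{j+n-2}{n-2}=c\binom{s+n-1}{n-1}-c.
\]

Let $J_s$ be the closure of the union of the finitely many $R^{(s)}$. On a dense open subset of a split variety, all conormal spaces lie in one stratum $R$, so the $s$-jets lie in $R^{(s)}$. Thus $J_s$ contains all $s$-jets of split varieties. By Lemma~\ref{lem:limits}(1) and continuity, it contains the $s$-jets of an approximable variety on a nonempty Euclidean open set, and hence wherever they are defined.
\end{proof}

\subsection{Coisotropic Varieties with Too Many Jets}\label{ssec:counter}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
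Let $3\le c\le(k-1)(b-1)$ and $(k,b,c)\ne(3,3,3)$. Then $kb-c\ge n$. By duality, we may assume that $2\le k\le b$. Then either $b\ge4$ or $(k,b,c)=(3,3,4)$.

We first find an integer $c_0\le c$, a smooth locally closed subvariety $M\subset G$ of codimension $c_0-1$, and a submersion $\pi:M\to B$ with $\dim B\ge n+1$, such that the preimage of every smooth hypersurface germ in $B$ has its conormal spaces in $\Sec_{c_0}$.

If $b\ge4$, we put $c_0=3$, fix a subspace $V'\subset V$ of dimension $b+1$, and define
\[
M=\{L\in G\mid\dim(L\cap V')=2\},\qquad\pi(L)=(U,H):=(L\cap V',\,L+V').
\]
Here $H=\ker h$ is a hyperplane containing $V'$. So $B=\Gr(2,V')\times\PP^{k-2}$, which has dimension $n+b-3\ge n+1$. The stabilizer of $V'$ acts transitively on $M$ and $B$, so $\pi$ is a submersion. The tangent space of $M$ is $\{\varphi\mid\varphi(U)\subset H/L\}$, with annihilator $U\otimes h$. The tangent space of the fiber of $\pi$ is $\Hom(L/U,H/L)$, with annihilator $U\otimes L^\perp+L\otimes h$. So the conormal spaces in question satisfy~\eqref{eq:sandwich}, and Lemma~\ref{lem:line}(2) applies.

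If $(k,b,c)=(3,3,4)$, we put $c_0=4$ and $M=B=\Gr(3,H)$ for a hyperplane $H=\ker h$. This has dimension $6=n+1$. As $\dim L^\perp/\langle h\rangle=2$, a conormal space in $G$ of a hypersurface in $M$ is spanned by $L\otimes h$ and an element of $U\otimes L^\perp$ for some two-dimensional $U\subset L$. It lies in $\Sec_4$ by the two parts of Lemma~\ref{lem:line}.

In both cases, center the chart $\MM$ at a point $L_0\in M$. Let $t_0,\dots,t_n$ be pullbacks of regular functions near $\pi(L_0)$ that vanish there and have independent differentials. Complete them to local coordinates on $M$ by matrix entries $z_1,\dots,z_m$ of the chart. Then $m=kb-c_0-n\ge c-c_0$. Put $s=cn$. For a polynomial $g$ in $n$ variables of degree at most $s$, without constant and linear terms, let $\Sigma_g$ be the closure of the component through $L_0$ of
\[
\{t_0=g(t_1,\dots,t_n),\ z_1=\dots=z_{c-c_0}=0\}\subset M.
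\]
It has codimension $c$ in $G$ and is smooth at $L_0$. The covectors $dz_i$ have rank one, so $\Sigma_g$ is coisotropic by Lemma~\ref{lem:line}(1).

All $\Sigma_g$ have the same tangent space $T$ at $L_0$. We choose a complement $F$ and consider the morphism that sends $g$ to the $s$-jet of $\Sigma_g$ at $L_0$. It is injective. Indeed, if $g$ and $g'$ give the same jet, then $t_0-g$ vanishes to order $s+1$ on $\Sigma_{g'}$. There it equals $g'-g$, and $t_1,\dots,t_n$ are part of a coordinate system, so $g=g'$. The image of this morphism thus has dimension
\[
\binom{s+n}{n}-n-1=(c+1)\binom{s+n-1}{n-1}-n-1\ \ge\ c\binom{s+n-1}{n-1}.
\]
By Proposition~\ref{prop:jets}, $\Sigma_g$ is not approximable for general $g$.
\end{proof}

For $(k,b,c)=(2,4,3)$, this construction is Example~\ref{ex:complex}.

\subsection{Singular Loci}\label{ssec:sing}

\begin{proof}[Proof of Proposition~\ref{prop:sing}]
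A chart of $\Gr(1,\PP^6)$ consists of $2\times5$ matrices $(z_{ij})$. Let $\Sigma$ be the closure of the irreducible variety
\[
z_{15}=z_{25}=0,\qquad(z_{11}+z_{22})^2=(z_{13}+z_{24})^3.
\]
Its conormal spaces contain $dz_{15}$ and $dz_{25}$, so they satisfy~\eqref{eq:sandwich} with $U=L$. Hence $\Sigma$ is coisotropic. In the chart, its singular locus is a linear space of codimension four, with conormal space
\[
\langle\, dz_{15},\ dz_{25},\ dz_{11}+dz_{22},\ dz_{13}+dz_{24}\,\rangle.
\]
The rows of these four matrices span $\CC^5$. The rows of all matrices in a split four-dimensional space span a space of dimension at most four, and this condition is closed. So the conormal space does not lie in $\Sec_4$.
\end{proof}

\end{document}
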